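# A short proof of the classification of the N = 1, 2, 3 superconformal algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Pianzola determined the automorphisms of the Lie conformal superalgebras $K_1,K_2,K_3$ over differential rings and proved that each has exactly two twisted forms. We give a short, self-contained proof of these results. It uses no cohomology, reductive group schemes or centroids, and it finds the automorphisms without separating the three values of $N$.

## 1. Introduction

### Definitions

Let $N\in\{1,2,3\}$, let $\Lambda$ be the complex Grassmann algebra on $\xi_1,\dots,\xi_N$, and put $\partial_i=\partial/\partial\xi_i$. For homogeneous $f,g\in\Lambda$, set
$$\{f,g\}=\tfrac12(-1)^{|f|}\sum_i(\partial_if)(\partial_ig),\qquad a=1-\tfrac12|f|,\qquad b=1-\tfrac12|g|.$$
The Lie conformal superalgebra $K_N=\mathbb C[\partial]\otimes\Lambda$ has products
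$$f_{(0)}g=-a\,\partial(fg)+\{f,g\},\qquad f_{(1)}g=-(a+b)fg,\qquad f_{(n)}g=0\quad(n\ge2).$$
We write $[x_\lambda y]=\sum_n\frac{\lambda^n}{n!}x_{(n)}y$. This bracket is sesquilinear:
$$[\partial^mx\,{}_\lambda\,\partial^ny]=(-\lambda)^m(\partial+\lambda)^n[x_\lambda y].\tag{1}$$

A *differential ring* $D$ is a commutative $\mathbb C$-algebra with a $\mathbb C$-linear derivation $r\mapsto r'$. Following [KLP], a Lie conformal superalgebra *over* $D$ is a complex one with a $D$-supermodule structure such that
$$\partial(rx)=r'x+r\,\partial x,\qquad (rx)_{(n)}(sy)=\sum_{j\ge0}\frac{r^{(j)}s}{j!}\,x_{(n+j)}y,\tag{2}$$
where $r^{(j)}$ is the $j$th derivative. The same rules define extension of scalars. Homomorphisms are even and $D$-linear, commute with $\partial$, and preserve the products. Let $\operatorname{Aut}(K_N)(D)$ be the automorphism group of $K_N\otimes D$, and let $\operatorname{GrAut}(K_N)(D)$ consist of the automorphisms mapping $\Lambda\otimes D$ into itself.

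Let $R=\mathbb C[t^{\pm1}]$ and $S=\mathbb C[t^q:q\in\mathbb Q]$, both with derivation $d/dt$. A *form* of $K_N\otimes R$ is a Lie conformal superalgebra $\mathcal L$ over $R$ such that $\mathcal L\otimes_RS\cong K_N\otimes S$ over $S$.

Let $\gamma$ be the automorphism $t^q\mapsto\exp(2\pi\mathrm iq)\,t^q$ of $S$. For an automorphism $\sigma$ of $K_N$ of finite order, the *twisted loop algebra* $\mathcal L(\sigma)$ is the fixed subalgebra of $\sigma^{-1}\otimes\gamma$ in $K_N\otimes S$. Its *superconformal Lie algebra* is $\operatorname{Alg}(\sigma)=\mathcal L(\sigma)/\partial\mathcal L(\sigma)$, with the bracket induced by $x_{(0)}y$.

Finally, let $\omega$ be the automorphism of $K_N$ induced by negating every $\xi_i$ if $N=1,3$, and only $\xi_1$ if $N=2$. In each case $\omega$ negates $\xi_1\cdots\xi_N$.

### The theorems

**Theorem A.** *For every differential ring $D$ there is an isomorphism $\mathrm O_N(D)\to\operatorname{GrAut}(K_N)(D)$, $A\mapsto\phi_A$, functorial in $D$. On homogeneous $f\in\Lambda$ it is given by*
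$$\phi_A(f)=(1+h)^{1-|f|/2}f(v_1,\dots,v_N),\qquad v_j=\sum_iA_{ij}\xi_i,\qquad h=\sum_jv_j'v_j.\tag{3}$$
*If $D$ is reduced, in particular if it is a domain, then $\operatorname{Aut}(K_N)(D)=\operatorname{GrAut}(K_N)(D)$.*

Here $h$ is nilpotent, and powers of $1+h$ are defined by the binomial series.

**Theorem B.**

1. *Up to isomorphism over $R$, the algebra $K_N\otimes R$ has exactly two forms, $\mathcal L(\mathrm{id})$ and $\mathcal L(\omega)$.*
2. *Up to isomorphism over $\mathbb C$, there are exactly two twisted loop algebras, again $\mathcal L(\mathrm{id})$ and $\mathcal L(\omega)$.*
3. *The Lie superalgebras $\operatorname{Alg}(\mathrm{id})$ and $\operatorname{Alg}(\omega)$ are not isomorphic.*

### Previous work

The list of superconformal algebras goes back to Schwimmer and Seiberg [SS]; see also [KvdL]. Kac, Lau and Pianzola [KLP] introduced forms over differential rings and proved B(1) and B(2) for $N=2$. Theorems A and B, with "domain" in place of "reduced", are due to Chang and Pianzola [CP, Theorems 3.1, 3.2, 4.1, 4.2 and Proposition 5.1]; see also [Ch].

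Recently Chen, Liu and Yang [CLY] described the complex automorphisms of $K_N$ by contact transformations, as part of their proof of the Kac–van de Leur conjecture. Their classification theorem shows that a list of complex Lie superalgebras is exhaustive. It does not separate the entries of the list, and it does not concern forms or differential rings.

The simplest complete proof of Theorems A and B known to me is that of [CP]. It computes GrAut separately for each $N$, and then Aut separately for each $N$, using the automorphism theorem for current algebras from [KLP]. It classifies forms using the cohomological theory of [KLP], the vanishing of $H^1$ for reductive group schemes over $R$ [P], and an isotriviality theorem [GP]. It obtains B(2) from a centroid computation. It proves B(3) by a further argument, written out for $N=3$.

### What is new

The contribution is the proof, which has four short parts.

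- The single formula (3) is verified for all $f$ at once by the Leibniz rule (§3).
- One matrix identity, $X(-\lambda)^{\mathsf T}X(\partial+\lambda)=I$, shows that the linear part of an automorphism is both free of $\partial$ and orthogonal. This treats Aut and GrAut together, and it also covers reduced rings (§4).
- Choosing an orthonormal basis shows that there are at most two forms (§5).
- One eigenvector distinguishes the two Lie superalgebras for all three values of $N$. This makes the centroid unnecessary (§6).

The only outside results used are two textbook facts. Finitely generated torsion-free modules over a principal ideal domain are free. A system of homogeneous quadratic equations over $\mathbb C$ with more unknowns than equations has a nonzero solution.

Several ideas are borrowed. Formula (3) expresses the gauge transformations of [SS] as a contact change of odd variables. The leading-coefficient argument in Step 1 of §4 appears in [CP], and the use of the spectrum of $L_0$ appears in [KLP, CP]. The lemma in §5 is classical in substance (compare [Pa]), and the count in its proof is Tsen's.

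## 2. The bracket over a differential ring

Put $\mathcal K=K_N\otimes D$ and $B=\Lambda\otimes D=\bigoplus_kB^k$, graded by degree in the $\xi_i$. From now on $\partial$ is the operator on $\mathcal K$ given by (2). The elements $\partial^nf$, with $f$ a monomial of $\Lambda$, form a $D$-basis of $\mathcal K$. This has two consequences.

First, every even linear map $\Lambda\to\mathcal K$ extends uniquely to a $D$-linear endomorphism of $\mathcal K$ commuting with $\partial$. By (1) and (2), the extension is a homomorphism as soon as it preserves brackets of elements of $\Lambda$.

Second, since $\partial^n(rf)=r\,\partial^nf+\text{lower terms}$, every $x\in\mathcal K$ is uniquely $\sum_n\partial^nx_n$ with $x_n\in B$. Let $\pi_k$ be the projection onto the summand $\mathcal K^k=\mathbb C[\partial]B^k$. It is $D$-linear and commutes with $\partial$.

Extend $\{\,,\}$ to $B$ by $D$-bilinearity. It is super-skew-symmetric and a superderivation in each argument. Identify $B^1$ with $D^N$, with its standard bilinear form $(\,,)$, so that $\{v,w\}=-\frac12(v,w)$ on $B^1$.

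Let $F'$ denote the coefficientwise derivative of $F\in B$. Let $\varepsilon=1-\frac12\sum_i\xi_i\partial_i$, which acts on $B^k$ by $1-k/2$. For all $F,G\in B$ we have
$$\begin{aligned}
[F_\lambda G]&=[F,G]-(\partial+\lambda)\big((\varepsilon F)G\big)-\lambda F(\varepsilon G),\\
\text{where}\quad [F,G]&=(\varepsilon F)G'-F'(\varepsilon G)+\{F,G\}.
\end{aligned}\tag{4}$$
Indeed, for $F=rf$ and $G=sg$, rule (2) gives $F_{(1)}G=-(a+b)FG$ and
$$F_{(0)}G=-a\big(\partial(FG)-(FG)'\big)+\{F,G\}-(a+b)F'G .$$
In particular,
$$[1_\lambda1]=-(\partial+2\lambda)1,\qquad
[1_\lambda\xi_j]=-(\partial+\tfrac32\lambda)\xi_j,\qquad
[\xi_i{}_\lambda\xi_j]=-\tfrac12\delta_{ij}-(\tfrac12\partial+\lambda)\xi_i\xi_j.\tag{5}$$

We will repeatedly use the following observation. For $F\in B^k$ and $G\in B^l$, every term of (4) has degree $k+l$ except $\{F,G\}$, which has degree $k+l-2$ and vanishes if $k=0$ or $l=0$. In particular, $\pi_0$ preserves brackets of even elements.

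## 3. Orthogonal matrices give automorphisms

Let $A\in\mathrm O_N(D)$. Define $\phi=\phi_A$ by (3), and extend it to $\mathcal K$ as in §2. On $B$, it is the substitution $\xi_j\mapsto v_j$ plus terms that raise the degree. Hence it maps each $B^{\ge k}$, and so each $\mathcal K^{\ge k}$, bijectively onto itself. It remains to check that it preserves brackets of homogeneous $f,g\in\Lambda$.

The $v_j$ form an orthonormal basis, so $(v_k,v_j')=-(v_k',v_j)$ and
$$\{v_k,h\}=\sum_j\big(\{v_k,v_j'\}v_j-v_j'\{v_k,v_j\}\big)=\tfrac12\sum_j(v_k',v_j)v_j+\tfrac12v_k'=v_k'.$$
Also $\{v_j,v_k\}=\{\xi_j,\xi_k\}$. Put $F=f(v)$ and $G=g(v)$. The Leibniz rule now gives
$$\{F,h\}=F',\qquad \{h,G\}=-G',\qquad \{F,G\}=\{f,g\}(v).$$
With $u=1+h$ and $a,b$ as in §1, we therefore have
$$\phi f=u^aF,\qquad \phi g=u^bG,\qquad \phi(fg)=u^{a+b-1}FG,\qquad \phi\{f,g\}=u^{a+b}\{F,G\}.$$

Since $h$ has degree 2, we have $\varepsilon(u^aF)=au^aF-ahu^{a-1}F=au^{a-1}F$. Hence
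$$(\varepsilon\phi f)(\phi g)=a\,\phi(fg),\qquad(\phi f)(\varepsilon\phi g)=b\,\phi(fg),$$
so $\phi$ respects the last two terms in the first line of (4). For the remaining term, the Leibniz rule and $\{h,h\}=0$ give
$$\begin{aligned}
(\varepsilon\phi f)(\phi g)'-(\phi f)'(\varepsilon\phi g)&=u^{a+b-1}(aFG'-bF'G),\\
\{\phi f,\phi g\}&=u^{a+b}\{F,G\}+u^{a+b-1}\big(aF\{h,G\}+b\{F,h\}G\big).
\end{aligned}$$
When we add these, the terms with $u^{a+b-1}$ cancel. This leaves $[\phi f,\phi g]=\phi\{f,g\}=\phi[f,g]$. Thus $\phi_A\in\operatorname{GrAut}(K_N)(D)$.

*Remark.* Formula (3) agrees with the tables in [CP, Theorem 3.1], except that the factor 2 in the definition of the coefficients $s_j$ there should be omitted. Indeed, $\phi(1)_{(1)}\phi(\xi_j)=-\frac32\phi(\xi_j)$ forces the cubic term of $\phi(\xi_j)$ to be $\frac12hv_j$.

## 4. There are no other automorphisms

Let $\phi\in\operatorname{Aut}(K_N)(D)$, and suppose that $\phi(B)\subseteq B$ or that $D$ is reduced. We show that $\phi=\phi_A$ for some $A$.

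**Step 1: $\pi_0\phi(\xi_i\xi_j)=0$ and $\pi_0\phi(1)=1$.** We first show that $\pi_0\phi(\xi_i\xi_j)=0$ and that $c=\pi_0\phi(1)$ lies in $B^0=D$.

If $\phi(B)\subseteq B$, then clearly $c\in D$. Also $\phi(\xi_i\xi_j)=-\phi(\xi_i)_{(1)}\phi(\xi_j)$ is a sum of products of two odd elements of $B$, so it has no component of degree 0.

Suppose instead that $D$ is reduced. If $x=\sum_{m\le n}\partial^mx_m\in\mathcal K^0$ and $x_n\ne0$, then $[x_\lambda x]$ has degree $2n+1$ in $\lambda$, with leading coefficient $\pm2x_n^2\neq0$. Now $\pi_0\phi$ preserves brackets of even elements, $[\xi_i\xi_j\,{}_\lambda\,\xi_i\xi_j]=0$, and $[1_\lambda1]$ has degree 1. Both assertions follow.

In either case $\pi_0\phi$ kills every monomial other than $1$, so its image is the $D$-span of the elements $\partial^nc$. The relation $1_{(1)}1=-2$ gives $c^2=c$. Then $(1-2c)c'=0$ and $(1-2c)^2=1$, so $c'=0$. Thus $1-c$ annihilates the image of $\pi_0\phi$. This image contains $1$, so $c=1$.

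**Step 2: the linear part is an orthogonal matrix.** Write $\pi_1\phi(\xi_j)=\sum_n\partial^n(X_n\xi_j)$, with $N\times N$ matrices $X_n$ over $D$. Apply $\pi_0\phi$ to the last relation in (5). By (1) and Step 1,
$$\sum_{m,n}(-\lambda)^m(\partial+\lambda)^n\,\big(X_m^{\mathsf T}X_n\big)=I .$$
The polynomials $(-\lambda)^m(\partial+\lambda)^n$ are linearly independent. So $X_0^{\mathsf T}X_0=I$, and $X_0^{\mathsf T}X_n=0$ for $n>0$. Hence $A=X_0$ is orthogonal and $\pi_1\phi(\xi_j)=A\xi_j$.

**Step 3: $\psi=\phi_A^{-1}\phi$ is the identity.** Since $\phi_A^{-1}$ preserves parity and each $\mathcal K^{\ge k}$, Steps 1 and 2 give
$$\psi(1)=1+\sum_n\partial^ny_n,\qquad\psi(\xi_j)=\xi_j+\sum_n\partial^nz_{jn},\qquad y_n\in B^2,\quad z_{jn}\in B^3.$$

Apply $\pi_1\psi$ to the middle relation in (5). This gives $\sum_n(-\lambda)^n\partial_jy_n=0$ for all $j$, so every $y_n$ is zero.

Now apply $\pi_2\psi$ to $[\xi_j{}_\lambda\xi_j]=-\frac12$. This gives
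$$\sum_n\big((\partial+\lambda)^n+(-\lambda)^n\big)\,\partial_jz_{jn}=0 .$$
The polynomials in parentheses are nonzero and have distinct total degrees, and $\partial_j$ is injective on $B^3$. So every $z_{jn}$ is zero.

Thus $\psi$ fixes $1$ and the $\xi_j$. It then also fixes $\xi_i\xi_j=-\xi_i{}_{(1)}\xi_j$ and $\xi_i\xi_j\xi_k=-2(\xi_i\xi_j)_{(1)}\xi_k$, so $\psi=\mathrm{id}$.

Finally, $A$ is recovered from $\pi_1\phi_A(\xi_j)=A\xi_j$, so $A\mapsto\phi_A$ is injective. The automorphism $\phi_A\phi_C$ preserves $B$ and has linear part $AC$, so it equals $\phi_{AC}$. Functoriality is evident from (3). This proves Theorem A. ∎

## 5. There are at most two forms

Let $\tau$ be a $\gamma$-semilinear bijection of an $S$-module $M$, all of whose orbits are finite. Then $\tau$ is diagonalizable over $\mathbb C$ and its eigenvalues are roots of unity. Its eigenspace for $\exp(2\pi\mathrm iq)$ is $t^qM^\tau$. Hence
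$$M=\bigoplus_{q\in\mathbb Q\cap[0,1)}t^qM^\tau\cong M^\tau\otimes_RS .\tag{6}$$
For $\tau=\sigma^{-1}\otimes\gamma$ on $K_N\otimes S$, this isomorphism respects $\partial$ and the products, by (2). So every twisted loop algebra is a form.

**Lemma.** *Let $A\in\mathrm O_N(S)$, and suppose that the operator $T=A\gamma$ on $S^N$ satisfies $T^m=\gamma^m$ for some $m\ge1$. Then $S^N$ has an orthonormal basis $b_1,\dots,b_N$ with $Tb_1=\pm b_1$ and $Tb_j=b_j$ for $j>1$.*

*Proof.* For $N=1$ we have $A=\pm1$, and there is nothing to prove. In general, $(Tv,Tw)=\gamma\big((v,w)\big)$.

Call $e_+,e_-$ a *hyperbolic pair* if both vectors are isotropic and $(e_+,e_-)=\frac12$. Then $\mathrm i(e_+-e_-)$ and $e_++e_-$ are orthonormal. If $T$ fixes $e_+$ and $e_-$, it fixes both of these vectors. If $T$ swaps $e_+$ and $e_-$, it negates the first and fixes the second.

*Case $N=2$.* Start with $e_\pm=\frac12(1,\pm\mathrm i)$. Every isotropic vector is a multiple of $e_+$ or of $e_-$. So for some unit $z=ct^q$ of $S$, either
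$$Te_\pm=z^{\pm1}e_\pm\qquad\text{or}\qquad Te_\pm=z^{\pm1}e_\mp .$$
Replacing $e_\pm$ by $s^{\pm1}e_\pm$, for a unit $s$, multiplies $z$ by $\gamma(s)/s$ in the first case and by $s\gamma(s)$ in the second.

In the first case, $T^me_+=e_+$ forces $q=0$ and $c^m=1$, so a rational power $s$ of $t$ makes $z=1$. In the second case, a suitable complex multiple $s$ of $t^{-q/2}$ makes $z=1$. Now $T$ fixes or swaps the pair, as required.

*Case $N=3$.* The fixed module $P=(S^3)^T$ lies in $\mathbb C[t^{\pm1/m}]^3$. It is therefore finitely generated and torsion-free over $R$, hence free. By (6), a basis of $P$ is an $S$-basis of $S^3$. Its Gram matrix is $\gamma$-invariant and invertible over $S$, so it lies in $\mathrm{GL}_3(R)$.

Seek $e_+\in P$ whose coordinates in this basis are polynomials in $t$ of degree less than $d$. The condition $(e_+,e_+)=0$ consists of at most $2d+k$ homogeneous quadratic equations in $3d$ unknowns, where $k$ does not depend on $d$. For large $d$ there is a nonzero solution. Divide it by the greatest common divisor of its coordinates. Since the Gram matrix is invertible, some $w\in P$ then has $(e_+,w)=\frac12$.

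The vectors $e_+$ and $e_-=w-(w,w)e_+$ form a hyperbolic pair fixed by $T$. They give fixed orthonormal vectors $b_2,b_3$. The cross product $b_1=b_2\times b_3$ completes an orthonormal basis. Finally, $Tb_1$ is a unit vector orthogonal to $b_2$ and $b_3$, so $Tb_1=\pm b_1$. ∎

Now let $\mathcal L$ be any form. On
$$\mathcal L\otimes_RS=\bigoplus_{q\in\mathbb Q\cap[0,1)}\mathcal L\otimes t^q,$$
the semilinear automorphism $1\otimes\gamma$ has finite orbits and fixed algebra $\mathcal L$. Transport it to a semilinear automorphism $\tau$ of $K_N\otimes S$. Write $\gamma$ also for the action on coefficients in $K_N\otimes S$.

Then $\tau\gamma^{-1}$ is an $S$-linear automorphism, so Theorem A gives $\tau=\phi_A\gamma$ with $A\in\mathrm O_N(S)$. By (3), $\gamma\phi_C=\phi_{\gamma(C)}\gamma$ for all $C\in \mathrm O_N(S)$. So, with $T=A\gamma$ and $A_m=A\,\gamma(A)\cdots\gamma^{m-1}(A)$, we have
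$$\tau^m=\phi_{A_m}\gamma^m,\qquad T^m=A_m\gamma^m .$$
Choose $m\ge1$ such that $\tau^m$ fixes every $\xi_j$. Then $A_m=I$, and the Lemma applies.

The orthogonal matrix $C$ with columns $b_j$ satisfies $C^{-1}A\gamma(C)=J$, where $J=\operatorname{diag}(\pm1,1,\dots,1)$. Hence $\phi_C^{-1}\tau\phi_C=\phi_J\gamma$, and $\mathcal L$ is isomorphic over $R$ to the fixed algebra of $\phi_J\gamma$. There are two choices of $J$, so there are at most two forms.

## 6. The two Lie superalgebras are different

For $\sigma=\mathrm{id}$ or $\omega$, the operator $\sigma^{-1}\otimes\gamma$ preserves $B=\Lambda\otimes S$ and commutes with $\partial$. So $\mathcal L(\sigma)=\bigoplus_n\partial^n(\mathcal L(\sigma)\cap B)$. This identifies $\operatorname{Alg}(\sigma)$ with $\mathcal L(\sigma)\cap B$, with the bracket $[F,G]$ of (4). For homogeneous $f\in\Lambda$,
$$[t,\,t^qf]=\big(q-1+\tfrac12|f|\big)\,t^qf.\tag{7}$$
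Thus $\operatorname{ad}t$ is diagonalizable on $\operatorname{Alg}(\mathrm{id})=\Lambda\otimes R$, with finite-dimensional eigenspaces. Its eigenvalues lie in $\mathbb Z$ on the even part and in $\frac12+\mathbb Z$ on the odd part.

Suppose that $\theta:\operatorname{Alg}(\mathrm{id})\to\operatorname{Alg}(\omega)$ is an isomorphism. Then $\operatorname{ad}\theta(t)$ has the same properties.

**Claim: $p=\pi_0\theta(t)$ equals $\pm t$.** The map $\pi_0\theta$ is a homomorphism from the even part of $\operatorname{Alg}(\mathrm{id})$ onto the Witt algebra $R$, whose bracket is $[r,s]=rs'-r's$. So $\operatorname{ad}p$ is diagonalizable on $R$, with integer eigenvalues and finite-dimensional eigenspaces. In particular $p\ne0$.

Suppose that the highest exponent of $t$ in $p$ is $d>1$. If $s$ has highest exponent $k\ne d$, then $[p,s]$ has highest exponent $k+d-1>k$. So all eigenvectors have highest exponent $d$, and they cannot span $R$. In the same way, the lowest exponent in $p$ cannot be less than 1. Hence $p=ct$ with $c\in\mathbb C$, and the spectrum of $\operatorname{ad}p$ is $c\mathbb Z\subseteq\mathbb Z$.

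The relations $[1,t^2]=2t$ and $[t,t^2]=t^2$ show that $\pi_0\theta(t^2)$ is nonzero and has eigenvalue 1. So $c=\pm1$, which proves the claim.

Thus $\theta(t)=\pm t+y$ with $y\in B^2$. Consider
$$w=t^{1/2}\xi_1\cdots\xi_N\in\operatorname{Alg}(\omega).$$
We have $[y,w]=0$. Indeed, the first two terms of this bracket have degree greater than $N$. Each product $(\partial_iy)(\partial_iw)$ also vanishes, because $\partial_iy$ is a linear combination of the $\xi_j$ with $j\ne i$. So (7) gives
$$[\theta(t),w]=\pm\tfrac{N-1}{2}\,w .$$
But $w$ has parity $N$, so its eigenvalue must lie in $\frac N2+\mathbb Z$. This contradiction proves B(3).

An isomorphism of conformal superalgebras, over $R$ or over $\mathbb C$, induces an isomorphism of the Lie superalgebras $\mathcal L/\partial\mathcal L$. So $\mathcal L(\mathrm{id})$ and $\mathcal L(\omega)$ are not isomorphic in either sense. By §5, every twisted loop algebra is a form and there are at most two forms. This proves B(1) and B(2). ∎
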